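\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Seq}{\mathcal S}
\newcommand{\bC}{\mathbf C}
\newcommand{\Germ}{\mathbf{Germ}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\To}{\longrightarrow}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title{Unique Factorization for Smooth Germs and Local Geometric Structures}
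\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Krull--Schmidt theorem, cancellation, singular space, local dynamics, CR manifold, differential graded manifold}

\begin{abstract}
We prove a Krull--Schmidt theorem for germs of smooth, real analytic or complex manifolds equipped with an arbitrary family of closed relations on their jets. In particular, every germ of a closed subset of $\RR^n$ is diffeomorphic to a product of indecomposable germs, and the factors are unique up to order and diffeomorphism. This solves the cancellation problem for such germs with no regularity assumption. The same holds for germs of vector fields and of maps at a fixed point, up to smooth or holomorphic conjugacy, for CR manifolds without any nondegeneracy hypothesis, for differential graded manifolds, and for finitely presented local $C^\infty$-rings. The factors are constructed as strong stable manifolds of endomorphisms built from two given decompositions.
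\end{abstract}

\maketitle

\section{Introduction.}

Our aim in this paper is to settle the cancellation and unique factorization problems for Cartesian products of smooth germs. Let $X$, $Y$ and $Z$ be germs of singular spaces, or of manifolds carrying some geometric structure. The cancellation problem asks whether $X\times Z\cong Y\times Z$ forces $X\cong Y$. The factorization problem asks, more generally, whether the indecomposable factors of a germ are determined by it. Both have negative answers for homeomorphisms (Example \ref{eg:top}). We show that both have positive answers for diffeomorphisms, for arbitrary closed sets and for a large class of geometric structures.

The known positive results rest on finiteness or on rigidity. Ephraim proved unique factorization for reduced complex analytic germs \cite{eph1,eph2}. Hauser and M\"uller proved cancellation for all complex analytic germs, and unique factorization for formal germs and for algebraic ones \cite{hm}. In all these cases the local rings are Noetherian. In the differentiable category, Spallek \cite{spallek} obtained uniqueness for reduced germs subject to additional conditions, which ask the germ to contain sufficiently many curves. For smooth CR manifolds, Hayashimoto, Kim and Zaitsev \cite{hkz} proved uniqueness when the manifold is finitely nondegenerate and of finite type on a dense subset. Under this hypothesis they also show that every CR diffeomorphism splits as a product, which is false in general. To our knowledge, even cancellation has remained open for general closed sets, for degenerate CR manifolds and for local dynamical systems. There are two difficulties. These objects are not determined by Taylor series, and an endomorphism tangent to the identity need not be an automorphism (Example \ref{eg:half}).

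Our approach is to replace Fitting's lemma by the strong stable manifold theorem. An isomorphism $X\times X'\cong Y\times Y'$ gives an endomorphism $X\to Y\to X$, whose differential we call $\phi$. As in the classical Krull--Schmidt argument for groups, or for finite algebras \cite{jt}, one wants $X$ to split according to the eigenvalues of $\phi$. An eigenvalue other than $0$ and $1$ produces flows preserving the structure, and these split off a linear factor. If the only eigenvalues are $0$ and $1$, the factors are the strong stable manifolds of the endomorphisms $X\to Y\to X$ and $X\to Y'\to X$. Unlike center manifolds, these are canonical and as regular as the maps which define them. To see that they really decompose $X$, we show that the relevant equations can be solved by Newton iterations in which every step is itself a morphism. The limit is then a morphism as well, because the structure is closed.

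\subsection{Organization and main results}
In Section \ref{sec:germs} we define \emph{structured germs}. Such an object is a germ of a manifold with a family of closed relations on its points and jets, each containing the base point. Section \ref{sec:newton} introduces Newton maps and constructs them from a pair of decompositions. Section \ref{sec:split} contains the two splitting results described above. In Section \ref{sec:unique} we deduce the following, and give examples showing that the hypotheses are needed.

\begin{thm}\label{thm:main}
In the smooth, the real analytic and the holomorphic category, every structured germ is isomorphic to a finite product of indecomposable structured germs, and the factors are unique up to order and isomorphism.
\end{thm}

Section \ref{sec:apps} is devoted to applications.

\begin{thm}\label{thm:apps}
Factorization into indecomposables exists, and is unique up to order and isomorphism, for each of the following:
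\begin{enumerate}
\item germs of closed subsets of $\RR^n$, for varying $n$, up to diffeomorphism;
\item germs of vector fields at a zero, germs of self-maps at a fixed point, and arbitrary families of these, up to smooth, real analytic or holomorphic conjugacy;
\item germs of smooth or real analytic CR manifolds, almost complex manifolds and distributions;
\item germs of smooth differential graded manifolds at a zero of the differential, and in particular germs of Lie algebroids;
\item finitely presented local $C^\infty$-rings, with respect to their coproduct.
\end{enumerate}
Hence in each case $X\times Z\cong Y\times Z$ implies $X\cong Y$, and so does $X^k\cong Y^k$ for an integer $k\geq1$.
\end{thm}

For instance, if $f$, $g$ and $h$ are holomorphic germs fixing the origin, and $f\times h$ is conjugate to $g\times h$, then $f$ is conjugate to $g$. No condition on resonances or small divisors is required.

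We do not treat finite differentiability. Nor do we treat structures, such as Poisson brackets or metrics, whose usual product is not a categorical product. The two appendices supply proofs of standard facts, on strong stable manifolds and on supermanifolds, in the precise form that we use.

\subsection{Notation and conventions}
We fix one of three classes of maps: smooth or real analytic, with $\KK=\RR$, or holomorphic, with $\KK=\CC$. Manifolds, submanifolds, subsets and maps are germs at a base point $0$. Maps belong to the chosen class and preserve $0$. Using a chart, we identify a manifold $M$ with the germ of its tangent space $TM$ \emph{at the base point}. The symbols $df$ and $\del_if$ denote the differential and the partial differential in the $i$-th argument, taken at $0$ unless a point is specified.

The \emph{tangent cone} $\Cone(Z)$ of a subset $Z\ni0$ consists of all limits of sequences $z_j/\epsilon_j$ with $z_j\in Z$ and $\epsilon_j\to0^+$. If $f(Z)\subset Z'$, then $df$ maps $\Cone(Z)$ into $\Cone(Z')$.

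For $f:M\to M$, we write $W(f)$ for the \emph{strong stable manifold} of Proposition \ref{prop:ss}. It is $f$-invariant and tangent to the generalized kernel $K$ of $df$. It contains every $f$-invariant subset whose tangent cone lies in $K$.

\section{Structured germs.}\label{sec:germs}

\subsection{Prolongation.}
By a \emph{Weil algebra} we mean a finite product $\A$ of finite-dimensional commutative local $\KK$-algebras with residue field $\KK$. For a manifold $M$, let $M^\A$ be the germ of $TM\otimes\A$ at $0$. If $\A$ is local, a map $f$ is prolonged by the finite sum
\begin{equation}\label{eq:taylor}
f^\A(x+\nu)=\sum_\gamma\frac{\del^\gamma f(x)}{\gamma!}\,\nu^\gamma,
\end{equation}
where $x\in TM$ and $\nu$ has nilpotent components. For a product of local algebras one prolongs factor by factor. The assignment $M\mapsto M^\A$ is a product preserving functor \cite[Chapter VIII]{kms}. From \eqref{eq:taylor} we see that $d(f^\A)=df\otimes1$, and that prolongation commutes with differentiation with respect to a scalar parameter.

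For $\A=\KK^k$ we get $M^\A=M^k$, and for $\A=\KK[\epsilon]/(\epsilon^2)$ we get the tangent bundle. Truncated polynomial algebras give the spaces of jets of maps $\KK^k\to M$.

\subsection{The category of structured germs.}
Fix a family $(\A_\alpha)$ of Weil algebras, finite or infinite.

\begin{defn}
A \emph{structured germ} $X$ is a manifold $M$ together with, for each $\alpha$, a germ of a closed subset $R_\alpha\subset M^{\A_\alpha}$ containing $0$. A \emph{morphism} $X\to X'$ is a map $f:M\to M'$ such that $f^{\A_\alpha}(R_\alpha)\subset R'_\alpha$, as germs, for each $\alpha$. We denote this category by $\Germ$, and put $TX=TM$ and $\dim X=\dim M$.
\end{defn}

The product of $X$ and $X'$ is $M\times M'$ with the relations $R_\alpha\times R'_\alpha$. The point is a zero object. So besides the projection $p_X:X\times X'\to X$, we have the morphism $i_X:X\to X\times X'$, $x\mapsto(x,0)$. A submanifold $W\subset M$ carries the \emph{induced structure} $R_\alpha\cap W^{\A_\alpha}$. We call $X$ \emph{indecomposable} if $\dim X>0$ and $X$ is not isomorphic to a product of two structured germs of positive dimension.

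The condition of being a morphism is checked for one $\alpha$ at a time. In proofs we therefore fix $\alpha$ and write $\A$ and $R$ for $\A_\alpha$ and $R_\alpha$.

\begin{eg}\label{eg:half}
Let $M=\RR^2$, $\A=\RR$ and $R=\{x_2\geq0\}$. The map $(x_1,x_2)\mapsto(x_1,x_2+x_1^2)$ is a morphism tangent to the identity, but its inverse is not a morphism.
\end{eg}

\subsection{Linear germs.}

\begin{defn}
A structured germ $V$ is \emph{linear} if each $R_\alpha$ is the germ of a real linear subspace of $TV\otimes\A_\alpha$.
\end{defn}

\begin{lem}\label{lem:linear}
Two isomorphic finite products of indecomposable linear germs have the same factors, up to order and isomorphism.
\end{lem}

\begin{proof}
A subspace is its own tangent cone, so the differential of an isomorphism of linear germs is again an isomorphism. We may thus work in the category of linear germs and $\KK$-linear morphisms, in which the given factors are still indecomposable. This category is additive, its idempotents split, and its endomorphism rings are finite-dimensional real algebras. The classical Krull--Schmidt theorem therefore applies \cite{krause}.
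\end{proof}

\section{Newton maps.}\label{sec:newton}

\subsection{Fixed points.}

\begin{lem}\label{lem:fix}
Let $h:X\times Y\to X$ be a morphism such that $\del_1h$ is nilpotent. Let $s:Y\to X$ be the unique map with $s(y)=h(s(y),y)$, given by the implicit function theorem. Then $s$ is a morphism.
\end{lem}

\begin{proof}
Let $R$ and $R'$ be the relations of $X$ and $Y$. Choose a norm on $TX\otimes\A$ for which $\|\del_1h^\A\|\leq1/4$, and a small closed ball $B$ about $0$. For small $y\in R'$, the map $h^\A(\cdot,y)$ is a contraction of $B$ into itself, with fixed point $s^\A(y)$. It preserves the nonempty closed set $R\cap B$. Hence $s^\A(y)\in R$.
\end{proof}

\subsection{Gains.}
Newton's method for the equation $f(x)=y$ iterates the map $x\mapsto x+G(y-f(x))$, for a suitable linear operator $G$. The following definition retains the two properties of this map that we need.

\begin{defn}
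Let $f:X\to Y$ be a morphism. A \emph{Newton map} for $f$ is a morphism $\beta:X\times Y\to X$ such that
\[
\beta(x,f(x))=x.
\]
The linear map $G=\del_2\beta:TY\to TX$ is called a \emph{gain} for $f$.
\end{defn}

Differentiating the defining identity gives
\begin{equation}\label{eq:d1}
\del_1\beta=1-G\,df.
\end{equation}

\begin{lem}\label{lem:gain}\leavevmode
\begin{enumerate}
\item An isomorphism $\Phi$ has gain $d\Phi^{-1}$. The projection $p_X$ has gain $di_X$, and the inclusion $i_X$ has gain $dp_X$.
\item If $f$ and $g$ have gains $G$ and $H$, then $f\times g$ has gain $G\oplus H$, and $g\circ f$, when defined, has gain $GH$.
\item If $f:X\to Y$ has a gain $G$ with $1-G\,df$ nilpotent, and $\dim X=\dim Y$, then $f$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the Newton maps
\[
(x,y)\mapsto\Phi^{-1}(y),\qquad((x,x'),y)\mapsto(y,x'),\qquad(x,(y,y'))\mapsto y.
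\]
For (2), use $\beta_f\times\beta_g$ and $(x,z)\mapsto\beta_f\bigl(x,\beta_g(f(x),z)\bigr)$.

For (3), equation \eqref{eq:d1} and Lemma \ref{lem:fix} give a morphism $s$ with $s(y)=\beta(s(y),y)$. Both $x$ and $s(f(x))$ solve the equation $z=\beta(z,f(x))$, so $s\circ f=\id$. Since the dimensions agree, $s$ is a two-sided inverse.
\end{proof}

\subsection{The maps attached to two decompositions.}\label{sec:two}
Let
\[
\Phi:X\times X'\To Y\times Y'
\]
be an isomorphism. Put
\[
u=p_Y\Phi\, i_X,\quad v=p_X\Phi^{-1}i_Y,\quad u'=p_{Y'}\Phi\, i_X,\quad v'=p_X\Phi^{-1}i_{Y'},
\]
and let $\phi=dv\,du$, an endomorphism of $TX$. Differentiating $p_X\Phi^{-1}\Phi\,i_X=\id$ gives $dv'\,du'=1-\phi$. Define also
\[
\mu=p_X\Phi^{-1}\circ(u\times u'):X\times X\To X.
\]

\begin{prop}\label{prop:ops}\leavevmode
\begin{enumerate}
\item The morphism $u$ has gain $dv$.
\item The endomorphism $vu$ has differential $\phi$ and gain $\phi$. The endomorphism $v'u'$ has differential $1-\phi$ and gain $1-\phi$.
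\item The morphism $\mu$ has differential $(t,t')\mapsto\phi t+(1-\phi)t'$ and gain $t\mapsto(\phi t,(1-\phi)t)$.
\item There is a morphism $\tau:X^3\to X$ with $\tau(x,y,y)=x$ and $\del_3\tau=\phi(1-\phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:gain}, the morphisms $u$, $v$, $u'$, $v'$ have gains $dv$, $du$, $dv'$, $du'$, and $p_X\Phi^{-1}$ has gain $t\mapsto(du\,t,du'\,t)$. Statements (1)--(3) follow by composition. Let $\beta$ be a Newton map for $\mu$ with the gain in (3), and let $\tau(x,y,z)$ be the first component of $\beta\bigl((x,y),\mu(x,z)\bigr)$. Then $\tau(x,y,y)=x$, and $\del_3\tau=\phi(1-\phi)$ by the chain rule.
\end{proof}

\begin{rem}
The identity $\tau(x,y,y)=x$ is one half of Mal'cev's identities. In a vector space it is satisfied by $x+N(z-y)$, for any operator $N$.
\end{rem}

\section{Two splitting theorems.}\label{sec:split}

\subsection{Linear factors.}
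Our first result is a counterpart, for closed relations, of the fact that an analytic germ with a nonvanishing vector field has a smooth factor (see \cite{eph2}). The passage from small displacements to flows is familiar from the study of homogeneous closed sets \cite{rss}. We use it in the form of Bony's argument \cite{bony}.

\begin{thm}\label{thm:linfac}
Let $\tau:X^3\to X$ be a morphism with $\tau(x,y,y)=x$. If $N=\del_3\tau$ is not nilpotent, then $X\cong W\times V$, where $V$ is linear and $\dim V>0$.
\end{thm}

\begin{proof}
Let $TX=K\oplus V$ be the Fitting decomposition for $N$, so that $N$ is nilpotent on $K$ and invertible on $V\neq0$. The endomorphism $g(y)=\tau(0,0,y)$ has differential $N$. Let $W=W(g)$, with the induced structure. For $t\in TX$, consider the vector field
\[
\xi_t(x)=\del_3\tau(x,0,0)\,t=-\del_2\tau(x,0,0)\,t.
\]
The two expressions agree because $\tau(x,y,y)=x$. Let $e(x,t)$ be the time-one flow of $\xi_t$ starting at $x$, and let
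\[
E:W\times V\To M
\]
be the restriction of $e$. Its differential is $(w,t)\mapsto w+Nt$, so $E$ is invertible as a map. We shall put a linear structure on $V$ for which $E$ is an isomorphism.

Fix a relation $R\subset M^\A$. The prolongation $e^\A$ is the time-one flow of the vector fields obtained from $\tau^\A$ by the same formula. We keep the symbols $N$, $\xi$ and $e$ for the prolonged objects, and write $K^\A=K\otimes\A$ and $V^\A=V\otimes\A$. Let $L$ be the real linear span of $\Cone(R)$. Since $g$ is a morphism, $N(L)\subset L$. Therefore
\[
L=(L\cap K^\A)\oplus L_V,\qquad\text{where}\quad L_V=L\cap V^\A,
\]
and $N(L_V)=L_V$. We take $L_V$ as the relation on $V$.

\smallskip
\emph{Step 1: $e(R\times L)\subset R$.} Fix a Euclidean metric on $TX\otimes\A$. Let $x$ be near $0$, and let $x'$ be a point of $R$ nearest to $x$. Suppose that $t=\lim y_j/\epsilon_j$, with $y_j\in R$ and $\epsilon_j\to0^+$. The points
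\begin{align*}
\tau^\A(x',0,y_j)&=x'+\epsilon_j\xi_t(x')+o(\epsilon_j),\\
\tau^\A(x',y_j,0)&=x'-\epsilon_j\xi_t(x')+o(\epsilon_j)
\end{align*}
lie in $R$, so they are no closer to $x$ than $x'$ is. It follows that
\[
\langle x-x',\xi_t(x')\rangle=0.
\]
By linearity this holds for all $t\in L$.

Now let $x(s)$, $0\leq s\leq1$, be a trajectory of $\xi_t$, with $t\in L$ and $x(0)\in R$ both small. Let $\delta(s)$ be the squared distance from $x(s)$ to $R$. Its upper right derivative is at most
\[
2\langle x-x',\xi_t(x)\rangle=2\langle x-x',\xi_t(x)-\xi_t(x')\rangle\leq2c\,\delta(s),
\]
where $x=x(s)$ and $c$ is a Lipschitz constant for $\xi_t$. As $\delta(0)=0$, Gronwall's inequality gives $\delta=0$. This proves the claim, and shows that $E$ is a morphism.

\smallskip
\emph{Step 2: $E^{-1}$ is a morphism.} In this step all manifolds are regarded as real and smooth. Choose a real complement $V'$ of $L_V$ in $V^\A$, and let
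\[
S=E^\A(W^\A\times V').
\]
This submanifold of $M^\A$ contains $W^\A$. Its tangent space $TS=K^\A\oplus NV'$ is complementary to $L_V$. Hence $e$ restricts to a diffeomorphism $S\times L_V\to M^\A$. Let $\sigma:M^\A\to S$ be the first component of the inverse. If $x=e(z,t)$, then $z=e(x,-t)$. So $\sigma(R)\subset R$ by Step 1.

Consider the map
\[
\hat g=\sigma\circ g^\A:S\To S.
\]
It preserves both $W^\A$ and $R\cap S$. Under the identification $TS\cong K^\A\oplus(V^\A/L_V)$, its differential is the operator induced by $N$, whose generalized kernel is $K^\A$. The invariant submanifold $W^\A$ is tangent to $K^\A$. So it is contained in $W(\hat g)$, and equals it by dimension. On the other hand,
\[
\Cone(R\cap S)\subset L\cap TS\subset K^\A.
\]
Proposition \ref{prop:ss} now gives $R\cap S\subset W^\A$.

Thus every small $x\in R$ has the form $e(z,t)$ with $z=\sigma(x)\in R\cap W^\A$ and $t\in L_V$. This says that $E^{-1}$ is a morphism.
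\end{proof}

\subsection{The eigenvalues $0$ and $1$.}
We start by constructing an endomorphism which fixes a strong stable manifold pointwise and contracts the transverse directions.

\begin{lem}\label{lem:attract}
Let $f:X\to X$ be a morphism whose differential $\lambda$ has no eigenvalues other than $0$ and $1$. Suppose that $\lambda$ is also a gain for $f$. Then there is a morphism $r:X\to X$ such that
\begin{enumerate}
\item $r$ is the identity on $W(f)$, and
\item $dr-(1-\lambda)$ is a nilpotent element of $\KK[\lambda]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta$ be a Newton map for $f$ with gain $\lambda$, so that $\del_1\beta=1-\lambda^2$. Let $K$ be the generalized kernel of $\lambda$. After rescaling a Jordan basis, we may choose a norm on $TX$ with
\[
\|\lambda\|\leq2,\qquad\|\lambda-\lambda^3\|\leq\tfrac1{32},\qquad\|\lambda|_K\|\leq\tfrac18.
\]
Let $\Seq$ be the Banach space of sequences $a=(a_n)_{n\geq0}$ in $TX$ with finite norm $\|a\|=\sup_n4^n|a_n|$. Define $H:\Seq\times M\to\Seq$ near $0$ by
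\begin{equation}\label{eq:H}
\begin{aligned}
H(a,x)_0&=\beta(x,a_1),\\
H(a,x)_n&=\beta\bigl(f(a_{n-1}),a_{n+1}\bigr)\qquad(n\geq1).
\end{aligned}
\end{equation}
By Lemma \ref{lem:super}, $H$ belongs to our class of maps. The operator $D=\del_1H$ is given by
\[
(Da)_0=\lambda a_1,\qquad(Da)_n=(\lambda-\lambda^3)a_{n-1}+\lambda a_{n+1},
\]
so $\|D\|\leq\frac4{32}+\frac24<1$. The implicit function theorem gives a unique small solution $a(x)$ of the equation $a=H(a,x)$, and $x\mapsto a(x)$ is a map of our class. Set $r(x)=a_0(x)$.

We check that $r$ is a morphism. Identify $TX\otimes\A$ with a power of $TX$, equipped with the maximum norm. Define $H^\A$ on sequences in this space by \eqref{eq:H}, using $f^\A$ and $\beta^\A$. We again have $\|\del_1H^\A\|<1$. So $H^\A(\cdot,x)$ contracts a small closed ball $B$ into itself for all small $x$. The sequences in $B$ with all terms in $R$ form a nonempty closed set, which is preserved if $x\in R$. In that case, the fixed point has all its terms in $R$.

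It remains to identify this fixed point. By functoriality, the sequence $(a_n^\A(x))_n$ is fixed by $H^\A(\cdot,x)$. The maps $4^na_n$ vanish at $0$, and their derivatives of each order are bounded near $0$ uniformly in $n$. By \eqref{eq:taylor}, the sequence therefore lies in $B$ for small $x$. Hence $r^\A(x)\in R$.

For (1), note that $|f(x)|\leq|x|/4$ for small $x\in W(f)$, since $W(f)$ is tangent to $K$. The orbit $a_n=f^n(x)$ is then a small element of $\Seq$. It satisfies $a=H(a,x)$ because $\beta(y,f(y))=y$. By uniqueness, $r(x)=x$.

For (2), $dr(t)$ is the zeroth term of the sequence
\[
\sum_{k\geq0}D^k\bigl((1-\lambda^2)t,0,0,\ldots\bigr).
\]
So $dr\in\KK[\lambda]$. It is the identity on $\ker\lambda$ and vanishes on $\ker(1-\lambda)$. Thus all eigenvalues of $dr-(1-\lambda)$ are zero.
\end{proof}

\begin{thm}\label{thm:01}
In the situation of Section \ref{sec:two}, suppose that $\phi$ has no eigenvalues other than $0$ and $1$. Then $X\cong W_1\times W_0$, where $\dim W_j$ is the multiplicity of the eigenvalue $j$.
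\end{thm}

\begin{proof}
Let $W_0=W(vu)$ and $W_1=W(v'u')$, with the induced structures. Each $W_j$ is tangent to the generalized eigenspace of $\phi$ for the eigenvalue $j$. The restriction
\[
\nu:W_1\times W_0\To X
\]
of $\mu$ is a morphism. Its differential is $\phi|_{TW_1}\oplus(1-\phi)|_{TW_0}$, which is invertible. We must show that $\nu^{-1}$ is a morphism.

We write $\equiv$ for congruence modulo the nilradical of $\KK[\phi]$, so that $\phi^2\equiv\phi$. By Proposition \ref{prop:ops}(2) and Lemma \ref{lem:attract}, there are endomorphisms $r_0$ and $r_1$ of $X$ such that $r_j$ is the identity on $W_j$, and
\[
dr_1\equiv\phi,\qquad dr_0\equiv1-\phi.
\]
Let $\beta$ be a Newton map for $\mu$ as in Proposition \ref{prop:ops}(3), and put
\[
h=(r_1\times r_0)\circ\beta:(X\times X)\times X\To X\times X.
\]
By \eqref{eq:d1},
\[
\del_1h\equiv
\begin{pmatrix}\phi&0\\0&1-\phi\end{pmatrix}
\begin{pmatrix}1-\phi^2&-\phi(1-\phi)\\-\phi(1-\phi)&1-(1-\phi)^2\end{pmatrix}
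\equiv0.
\]
A matrix with entries in a nilpotent ideal is nilpotent. By Lemma \ref{lem:fix}, the solution $s:X\to X\times X$ of $s(x)=h(s(x),x)$ is therefore a morphism.

Now let $\nu^{-1}(x)=(w_1,w_0)$. Then $x=\mu(w_1,w_0)$, so
\[
h\bigl((w_1,w_0),x\bigr)=\bigl(r_1(w_1),r_0(w_0)\bigr)=(w_1,w_0).
\]
By uniqueness, $s$ is the composite of $\nu^{-1}$ with the inclusion $W_1\times W_0\subset X\times X$. Since the structures on $W_1$ and $W_0$ are induced, $\nu^{-1}$ is a morphism.
\end{proof}

\section{Unique factorization.}\label{sec:unique}

\subsection{The exchange property.}

\begin{prop}\label{prop:exchange}
Let $\Phi:X\times X'\to Y_1\times\cdots\times Y_k$ be an isomorphism, where $X$ and all the $Y_j$ are indecomposable. Suppose that $X$ is not isomorphic to a linear germ. Then, for some $j$,
\[
X\cong Y_j\qquad\text{and}\qquad X'\cong\prod_{l\neq j}Y_l.
\]
Both isomorphisms are obtained by composing $\Phi$ with an inclusion and a projection.
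\end{prop}

\begin{proof}
For each $j$, apply Section \ref{sec:two} with $Y=Y_j$ and $Y'$ the product of the other factors. We obtain operators $\phi_j$ on $TX$ with $\sum_j\phi_j=1$.

If $\phi_j(1-\phi_j)$ were not nilpotent, then $X$ would have a linear factor of positive dimension, by Proposition \ref{prop:ops}(4) and Theorem \ref{thm:linfac}. Being indecomposable, $X$ would be isomorphic to this factor. So $\phi_j$ has no eigenvalues other than $0$ and $1$. By Theorem \ref{thm:01}, it is either nilpotent or unipotent. The traces of the $\phi_j$ add up to $\dim X>0$, so some $\phi_j$ is unipotent. We fix this $j$ and drop it from the notation.

The operator $\psi=du\,dv$ on $TY$ has the same nonzero eigenvalues as $\phi=dv\,du$, with the same multiplicities. Apply Theorem \ref{thm:01} to $\Phi^{-1}$. Since $Y$ is indecomposable, $\psi$ is unipotent, and $\dim Y=\dim X$. By Proposition \ref{prop:ops}(1) and Lemma \ref{lem:gain}(3), $u:X\to Y$ is an isomorphism.

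Next consider $w=p_{Y'}\Phi\,i_{X'}$, which has gain $G=d(p_{X'}\Phi^{-1}i_{Y'})$. Put $b=d(p_Y\Phi\,i_{X'})$ and $c=d(p_{X'}\Phi^{-1}i_Y)$. The identities $\Phi\Phi^{-1}=\id$ and $\Phi^{-1}\Phi=\id$ give
\[
bc=1-\psi,\qquad cb=1-G\,dw.
\]
The first operator is nilpotent, hence so is the second. As $\dim X'=\dim Y'$, Lemma \ref{lem:gain}(3) shows that $w$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence follows by induction on the dimension. For uniqueness, consider two isomorphic products of indecomposable germs. If some factor, on either side, is not isomorphic to a linear germ, Proposition \ref{prop:exchange} removes it together with an isomorphic factor on the other side. We then conclude by induction. Otherwise, Lemma \ref{lem:linear} applies.
\end{proof}

\subsection{The role of the hypotheses.}

\begin{eg}
The relations must be closed. Let $\mathcal O=\ZZ[\sqrt{10}]\subset\RR$ and $I=(2,\sqrt{10})$. The ideal $I$ is not principal, and $I^2=2\mathcal O$. By Steinitz's theorem, some matrix over $\QQ(\sqrt{10})$ carries $I\oplus I$ onto $\mathcal O\oplus\mathcal O$. For a dense subgroup $\Gamma\subset\RR$, let $X_\Gamma$ be the line with the relation $\{0\}\times\Gamma$ in its tangent bundle. Then $X_I\times X_I\cong X_{\mathcal O}\times X_{\mathcal O}$. However, a dense subgroup of $\RR$ is generated by its elements near $0$. So the derivative $c$ of an isomorphism $X_I\to X_{\mathcal O}$ would satisfy $cI=\mathcal O$, which is impossible.
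\end{eg}

\begin{eg}
The relations must contain the base point. By the flow box theorem, the product of $\del/\del t$ with any vector field is conjugate to its product with the zero vector field.
\end{eg}

\begin{eg}\label{eg:top}
Differentiability is needed. Let $Z$ be the germ at the vertex of the cone over the Poincar\'e homology sphere. By the double suspension theorem \cite{cannon}, $Z\times\RR$ is homeomorphic to the germ of $\RR^4\times\RR$, although $Z$ is not a manifold.
\end{eg}

\section{Applications.}\label{sec:apps}
We now prove the five parts of Theorem \ref{thm:apps}. Its last sentence follows by comparing the multiplicities of the indecomposable factors.

\subsection{Closed sets.}
Here a map between germs of closed sets is the restriction of a map of the ambient spaces. Call $Z\subset\RR^n$ \emph{minimally embedded} if every function vanishing on $Z$ has zero differential at $0$. Every germ is diffeomorphic to a minimally embedded one: if a function with nonzero differential vanishes on $Z$, replace $\RR^n$ by its zero set, and repeat.

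\begin{proof}[Proof of Theorem \ref{thm:apps}(1)]
Regard a minimally embedded $Z\subset\RR^n$ as a structured germ with $\A=\RR$. Suppose that ambient maps $f$ and $g$ induce mutually inverse diffeomorphisms between two such germs. Then $gf-\id$ and $fg-\id$ vanish on the respective sets, so $df$ and $dg$ are mutually inverse. Hence $f$ is an isomorphism of structured germs. Diffeomorphism classes of germs of closed sets thus correspond bijectively to isomorphism classes of minimally embedded structured germs.

By restricting functions to the two axes, and pulling them back along the two projections, we see that a product is minimally embedded if and only if both factors are. So the correspondence respects products and factorizations, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
The same proof applies to germs of arbitrary closed subsets of $\RR^n$ up to real analytic equivalence, and of $\CC^n$ up to biholomorphism. The latter include germs of closed domains at boundary points.
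\end{rem}

\subsection{Dynamical systems and CR structures.}
For the remaining cases we use a transfer principle.

\begin{prop}\label{prop:transfer}
Let $\bC$ be a category with finite products and a zero object, in which idempotents split, and let $X$ be an object of $\bC$. Suppose that a functor $F:\bC\to\Germ$ preserves finite products, reflects isomorphisms, and is fully faithful on the retracts of $X$. Then $X$ has a factorization into indecomposables, unique up to order and isomorphism.
\end{prop}

\begin{proof}
Every factor of $X$ is a retract of it. Let $Y$ be a retract of $X$, and suppose that $FY\cong Z_1\times Z_2$. The two corresponding idempotents of $FY$ come from idempotents of $Y$. These split through morphisms $p_j:Y\to Y_j$, and $Fp_j$ is identified with the projection onto $Z_j$. So $F(p_1,p_2)$ is an isomorphism, and $Y\cong Y_1\times Y_2$.

Moreover, $Y$ is a zero object if and only if $FY$ is a point. It follows that $X$ has a factorization, by induction on $\dim FX$, and that $Y$ is indecomposable if and only if $FY$ is. Uniqueness now follows from Theorem \ref{thm:main} and full faithfulness.
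\end{proof}

Idempotents will be split by means of Cartan's formula \cite{cartan}. If $e:M\to M$ is idempotent and $P=de$, then
\begin{equation}\label{eq:cartan}
\chi=P\circ e+(1-P)\circ(\id-e)
\end{equation}
is tangent to the identity and satisfies $\chi\circ e=P\circ\chi$. Thus $e$ is a linear projection in suitable coordinates, and its image is a submanifold.

\begin{proof}[Proof of Theorem \ref{thm:apps}(2) and (3)]
For (2), let $\bC$ be the category of manifolds with an indexed family of self-maps and of vector fields vanishing at $0$. Morphisms are the maps which intertwine the families. Assign to each self-map its graph in $M\times M$, and to each vector field its graph in the tangent bundle. This is a fully faithful product preserving functor to $\Germ$. The image of an idempotent morphism is invariant under the family, so idempotents split and Proposition \ref{prop:transfer} applies.

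For (3), a CR structure is given by a subbundle $H$ of the tangent bundle with a complex structure $J$. Take $\A=\RR[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$, so that a point of $M^\A$ is a point of $M$ with two tangent vectors. Let
\[
R=\{(x,t,Jt):t\in H_x\}.
\]
Since $R$ is linear in $t$, the morphisms of these structured germs are exactly the CR maps, and products are preserved.

Let $e$ be an idempotent CR map with image $M_0$. For $x\in M_0$, the operator $de(x)$ is a projection onto $T_xM_0$ which preserves $H_x$ and commutes with $J$. The spaces $H_x\cap T_xM_0=de(x)H_x$ therefore form a $J$-invariant subbundle. Integrability is inherited from $M$. So $e$ splits through a CR manifold, and Proposition \ref{prop:transfer} applies again.

Almost complex structures are the case in which $H$ is the whole tangent bundle and integrability is not required. For distributions, use the relation $R=H$ in the tangent bundle.
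\end{proof}

\subsection{Differential graded manifolds.}
In the rest of this section, the class of maps is $C^\infty$. A differential graded structure may be described as an action of the automorphism group of the odd line \cite{kont,sev}. We use the infinitesimal form of this description, in terms of an Euler derivation and a differential, as in \cite[Section 4]{cr}.

\begin{defn}
A \emph{germ of a differential graded manifold} is a germ of a supermanifold with two vector fields vanishing at $0$. The first, $\epsilon$, is even, and in some coordinates equals $\sum_aw_az^a\,\del/\del z^a$ with integer weights $w_a$. The second, $Q$, is odd, and
\[
[\epsilon,Q]=Q,\qquad[Q,Q]=0.
\]
Morphisms are the maps which intertwine both vector fields.
\end{defn}

One may restrict the pairs (weight, parity) allowed for the coordinates. Even coordinates of weight $0$ and odd ones of weight $1$ give Lie algebroids \cite{vain}. Even coordinates of weight $0$ and odd ones of weight $-1$ give Kuranishi charts.

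\begin{proof}[Proof of Theorem \ref{thm:apps}(4)]
Let $\bC$ be the category of germs of supermanifolds with one even and one odd vector field, both vanishing at $0$. Formula \eqref{eq:cartan} is valid for supermanifolds, and shows that idempotents split in $\bC$. By Proposition \ref{prop:super}, each object satisfies the hypotheses of Proposition \ref{prop:transfer}. So factorization in $\bC$ is unique.

It remains to see that a retract of a differential graded manifold is again one. Choose coordinates in which $\epsilon$ is diagonal, and let $e$ be an idempotent morphism. Then $P=de$ commutes with $\epsilon$, and hence so does the map $\chi$ of \eqref{eq:cartan}. The image of $e$ is thus identified with the image of $P$, which is spanned by weight vectors. The bracket relations restrict to it. The weights and parities which occur are among the original ones, so any restriction imposed on them is inherited as well.
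\end{proof}

\subsection{Finitely presented $C^\infty$-rings.}
By a \emph{finitely presented local $C^\infty$-ring} we mean a quotient $C^\infty_0(\RR^n)/I$ of the ring of smooth germs by a finitely generated proper ideal. Homomorphisms between such rings are induced by smooth map germs. Their coproduct is obtained by taking the union of the two sets of variables and of the two sets of equations (see \cite{mr}).

\begin{proof}[Proof of Theorem \ref{thm:apps}(5)]
A list of generators $s=(s_1,\ldots,s_k)$ of $I$ is the same as a Kuranishi chart $\RR^{n|k}$ with
\[
Q=\sum_is_i(x)\frac{\del}{\del\theta^i}.
\]
A morphism of charts is a map $f$ together with a matrix of functions $a$ such that $s'\circ f=as$. The product of charts presents the coproduct of rings.

Call a chart \emph{minimal} if $I\subset\mm^2$ and every relation $\sum_ic_is_i=0$ has $c(0)=0$, where $\mm$ is the maximal ideal. Every ring has a minimal chart. Indeed, a generator with nonzero differential can be taken as a coordinate and eliminated, by Hadamard's lemma, and redundant generators can be discarded. By restriction to the axes and pullback along the projections, a product of charts is minimal if and only if both factors are.

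Suppose that two minimal charts present isomorphic rings, the isomorphism and its inverse being induced by maps $f$ and $g$. The components of $gf-\id$ and $fg-\id$ lie in $\mm^2$, so $f$ is a diffeomorphism. It induces an isomorphism of the quotients, so $f^*I'=I$. Thus $s$ and $s'\circ f$ are two minimal systems of generators of $I$. By Nakayama's lemma they differ by an invertible matrix, and the charts are isomorphic.

Isomorphism classes of rings therefore correspond bijectively to isomorphism classes of minimal charts, compatibly with factorizations. We conclude by part (4).
\end{proof}

\appendix

\section{Strong stable manifolds.}\label{app:ss}
We need the strong stable manifold theorem for maps which are not invertible, together with a statement about invariant subsets. We include a proof, by Irwin's method \cite{irwin}. For $0<\rho<1$ and a finite-dimensional normed space $T$, let $\Seq_\rho(T)$ be the Banach space of sequences $(a_n)_{n\geq0}$ in $T$ with finite norm $\sup_n\rho^{-n}|a_n|$.

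\begin{lem}\label{lem:super}
If $k:(T,0)\to(T',0)$ is a map, then $(a_n)\mapsto(k(a_n))$ is a germ $\Seq_\rho(T)\to\Seq_\rho(T')$ of the same class. Its differential at $0$ is $dk$, applied termwise.
\end{lem}

\begin{proof}
Substituting $a_n=\rho^nb_n$ identifies $\Seq_\rho$ with the space of bounded sequences. The map becomes $(b_n)\mapsto(k_n(b_n))$, where $k_n(b)=\rho^{-n}k(\rho^nb)$. On a fixed ball, the $k_n$ and their derivatives of any given order are bounded uniformly in $n$. By Taylor's formula the map is smooth, with derivatives computed termwise. In the holomorphic case its derivative is complex linear, so it is holomorphic. The real analytic case follows by complexification.
\end{proof}

\begin{prop}\label{prop:ss}
Let $f:M\to M$ be a map, and let $K$ be the generalized kernel of $df$. There is a submanifold $W(f)$, of the same class as $f$, which is tangent to $K$ and satisfies $f(W(f))\subset W(f)$. It contains every germ of a subset $Z\ni0$ with $f(Z)\subset Z$ and $\Cone(Z)\subset K$.
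\end{prop}

\begin{proof}
Put $\lambda=df$. Let $T=TM=K\oplus V$ be its Fitting decomposition, and let $\pi$ be the projection onto $K$. Choose $0<\rho<1$ smaller than the absolute value of every nonzero eigenvalue. Choose a norm with $\|\lambda|_K\|<\rho$ and $\|(\lambda|_V)^{-1}\|<\rho^{-1}$. Consider
\[
F:\Seq_\rho(T)\To K\times\Seq_\rho(T),\qquad F(a)=\bigl(\pi a_0,(a_{n+1}-f(a_n))_n\bigr).
\]
The equation $dF(a)=(\kappa,b)$ has a unique solution in $\Seq_\rho(T)$. Its components in $K$ and $V$ are
\[
a_n^K=\lambda^n\kappa+\sum_{j<n}\lambda^{n-1-j}b_j^K,\qquad
a_n^V=-\sum_{j\geq n}(\lambda|_V)^{n-1-j}b_j^V.
\]
By Lemma \ref{lem:super} and the inverse function theorem, $F$ is invertible near $0$. Let $W(f)$ consist of the zeroth terms of the sequences $F^{-1}(\kappa,0)$. This is a graph over $K$, tangent to $K$, and its points are those whose orbit is a small element of $\Seq_\rho(T)$. Shifting an orbit does not increase its norm, so $W(f)$ is invariant.

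Finally, let $Z$ be as in the statement. We have $|f(z)|\leq\rho|z|$ for all small $z\in Z$. Otherwise, a limit of normalized counterexamples would be a unit vector $\kappa\in K$ with $|\lambda\kappa|\geq\rho$. The orbit of a small $z\in Z$ therefore has norm $|z|$ in $\Seq_\rho(T)$, and $z\in W(f)$.
\end{proof}

\section{Supermanifolds as structured germs.}\label{app:super}
We use a finite version of the description of supermanifolds by their points with values in Grassmann algebras, due to Schwarz and Voronov \cite{schwarz,voronov}. Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the real Grassmann algebra on $\eta_1,\ldots,\eta_N$, with $N\geq1$. For $\M=\RR^{p|q}$, put $\M(\Lambda)=\Lambda_0^p\times\Lambda_1^q$. Functions on $\M$ and maps of supermanifolds are evaluated on $\M(\Lambda)$ by Taylor expansion. We write $f_\Lambda$ for the result.

Let $\bC$ be the category of germs of smooth supermanifolds with an even vector field $\epsilon$ and an odd vector field $Q$, both vanishing at $0$. Define $F_N(\M)$ to be the germ of $\M(\Lambda)$ with the following finitely many relations:
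\begin{itemize}
\item[(i)] the graphs of the linear vector fields induced by a basis of the even derivations of $\Lambda$;
\item[(ii)] the relations $\{(z,t,ct)\}$ on pairs of tangent vectors, for $c$ in a basis of $\Lambda_0$;
\item[(iii)] the graphs of the vector fields induced by $\epsilon$ and by $\eta_NQ$.
\end{itemize}

\begin{prop}\label{prop:super}
The functor $F_N:\bC\to\Germ$ preserves finite products and reflects isomorphisms. It is fully faithful on the objects of odd dimension less than $N$.
\end{prop}

\begin{proof}
Products are clearly preserved. If $f_\Lambda$ is invertible, so is $df$, and the inverse of $f$ again intertwines the vector fields. So isomorphisms are reflected.

Let $g:F_N(\M)\to F_N(\M')$ be a morphism, where $\M=\RR^{p|q}$ and $q<N$. Write a point of $\M(\Lambda)$ as $(x,y)$, where $x\in\RR^p$ is its body and $y$ collects the remaining coordinates, of positive degrees $w$ in the $\eta_i$. By (i), $g$ intertwines the vector fields induced by $\sum_i\eta_i\,\del/\del\eta_i$. A component $g_k$ of degree $k$ therefore satisfies
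\[
g_k(x,s^wy)=s^kg_k(x,y),\qquad0\leq s\leq1.
\]
Differentiating $k$ times at $s=0$, as in \cite{gr}, we find that $g$ is polynomial in $y$. So $g$ is defined, and respects (i) and (ii), for all $y$ and for all $x$ in a neighborhood $U$ of $0$.

By (i), $g$ commutes with the exponentials of even derivations of $\Lambda$. These fill a neighborhood of the identity in the space $\Lambda_1^N$ of parity preserving endomorphisms of $\Lambda$. Commuting with an endomorphism is a polynomial condition on it, so $g$ commutes with all of them.

Using the endomorphism which kills $\eta_{q+1},\ldots,\eta_N$, we obtain
\[
g(x;\eta_1,\ldots,\eta_q)=\sum_{I\subset\{1,\ldots,q\}}g_I(x)\,\eta^I.
\]
These coefficients define a map $f:\M\to\M'$, and it is the only one for which $f_\Lambda$ can equal $g$. Using the endomorphisms with $\eta_i\mapsto\zeta_i$ for $i\leq q$, we see that $k=g-f_\Lambda$ vanishes at all points $(x;\zeta)\in U\times\Lambda_1^q$.

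By (ii), the differential of $k$ is $\Lambda_0$-linear at every point. So its derivative along $\nu\in\Lambda_0^p$ is $\sum_i\nu_i\,\del k/\del x_i$. Each $\del k/\del x_i$ again vanishes on $U\times\Lambda_1^q$ and has $\Lambda_0$-linear differential. Let $\nu$ have nilpotent components. By induction, all derivatives of the polynomial $s\mapsto k(x+s\nu;\zeta)$ vanish at $s=0$. Hence $g=f_\Lambda$.

Finally, by (iii), for each coordinate $z'$ on $\M'$ we have
\[
(\epsilon f^*z'-f^*\epsilon'z')_\Lambda=0,\qquad\eta_N\,(Qf^*z'-f^*Q'z')_\Lambda=0
\]
near $0$. Evaluate at $(x;s\eta_1,\ldots,s\eta_q)$ for a small $s\neq0$. Since $q<N$, both functions in parentheses vanish. So $f$ is a morphism in $\bC$.
\end{proof}

\end{document}
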